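\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof that full immersion testing is fixed-parameter tractable in labeled tour graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barabash, Geelen, McCarty, McFarland, and Wollan recently showed how to decide in time $\Oh_{H}(n^5)$ whether a labeled tour graph $H$ is isomorphic to a full immersion of an $n$-vertex labeled tour graph. We give a short proof of their theorem and lower the running time to $\Oh_{H}(n^4)$. The original argument rests on an exact min-max theorem for rooted circuit decompositions, and on cleaning, enriching, and routing through grids. We replace all of this by ordinary network flows and a partition of the edges into circuits that pairwise meet.
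\end{abstract}

\section{Introduction}

The standard way to test whether a large graph contains a small one is the \emph{irrelevant vertex} technique of Robertson and Seymour~\cite{RS95}. One removes vertices that do not affect the answer until the treewidth is bounded, and then finishes by dynamic programming. This works for minors, and also for topological minors and immersions~\cite{GKMW11}. It is hoped that it also works for vertex-minors. For circle graphs with a bounded number of apex vertices, that problem translates into one about $4$-regular graphs with labeled edges~\cite{BGMMW26,EMMPW26}, which is the subject of this paper.

\subsection*{Main theorem}

A \emph{labeled tour graph} is a connected $4$-regular graph, possibly with loops and parallel edges, together with a labeling $\lambda$ of its edges by vectors in $\F_2^k$. To \emph{shift} is to add one vector to the labels of all edges in a cut. To \emph{split off} a vertex is to divide its four half-edges into two pairs, join the edges within each pair while adding their labels, and delete the vertex. The result is required to be a tour graph again, with no closed curve left over. The \emph{full immersions} of $G$ are the labeled tour graphs that arise from $G$ by these two operations. Isomorphisms preserve labels, and we write $|H|=|V(H)|+k$.

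\begin{theorem}\label{thm:main}
There is an algorithm which, given labeled tour graphs $G$ and $H$ with $n=|V(G)|$, decides in time $\Oh_{|H|}(n^4)$ whether $H$ is isomorphic to a full immersion of $G$. The hidden factor is a computable function of $|H|$, and the images of any of the vertices of $H$ may be prescribed.
\end{theorem}

With $n^5$ in place of $n^4$, this is the main theorem of Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW26}, and we know of no other proof. The difficulty is that the trails representing the edges of $H$ must use every edge of $G$. Unused edges can always be attached to the trails, but doing so changes their labels. In~\cite{BGMMW26} this is handled by an algorithmic extension of McCarty's min-max theorem~\cite{McC23}, which is then used to enrich a grid immersion one signature at a time.

We use no result from~\cite{BGMMW26}, but we keep its outline. The far sides of $2$-edge cuts are summarized by colors. Colors and labels that are scarce are cut off by a small edge cut, which is pushed as far as possible. An irrelevant vertex is then found beyond that cut. The simplification lies in how we show that the remaining colors and labels can be used freely.

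\subsection*{Rerouting with circuits}

A \emph{router} is a set of edge-disjoint circuits, any two of which share a vertex. Suppose that a router partitions the edges of $G$. Once a trail contains one of its circuits, any other can be inserted into that trail. So the circuits can be used to correct labels, and those left over can all be inserted into one trail. What we need is a router with many circuits of each useful kind, and a way to reach it while damaging few circuits. Three short arguments supply this.
\begin{enumerate}
\item Augmenting paths lead to distinct circuits of a router at the cost of one circuit per path (Lemma~\ref{lem:link}).
\item In a graph with even degrees, a flow between the two sheets of the double cover yields edge-disjoint odd trails (Lemma~\ref{lem:round}).
\item Unless a $2$-edge cut prevents it, an even circuit containing an odd cycle splits into two odd circuits that both meet the rest of the graph (Lemma~\ref{lem:split}).
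\end{enumerate}
The algorithm never builds the enriched router. It only computes the minimum cuts which guarantee that this router exists.

These steps have antecedents. Routers are used by Cavallaro, Kawarabayashi, and Kreutzer~\cite{CKK24} for edge-disjoint paths in Eulerian digraphs. They play the part of the clique minors in~\cite{RS95,KK15}, and Lemma~\ref{lem:link} is an analog of the clique linkage lemma in~\cite{RS95}. The dichotomy between a rich clique and a small balancing set appears in work of Geelen and Gerards~\cite{GG09}. Akhmedov and Babenko~\cite{AB23} pack odd walks by symmetrizing flows in the double cover, and the parity argument in Lemma~\ref{lem:round} is adapted from two-commodity flows in Eulerian networks~\cite{RW66,Sey79}. Finally, Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW26} turn packings of non-zero circuits into decompositions in $4$-edge-connected graphs. Lemma~\ref{lem:split} is a small relative of their result, and its proof grows a subtrail much as theirs does.

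\section{Preliminaries}

An edge is a pair of \emph{half-edges}. A \emph{trail} is a walk that repeats no edge, and a \emph{circuit} is a closed trail with at least one edge. We identify circuits with the connected subgraphs that have an edge and have all degrees even. The label of a trail or subgraph is the sum of the labels of its edges. Two subgraphs \emph{meet} if they share a vertex. We write $\delta(X)$ for the set of edges with exactly one end in $X$. If all degrees are even, then so is $|\delta(X)|$.

\subsection*{Reductions}

Let $G$ be a labeled graph whose degrees are all $4$ or $1$. Take a non-empty set $S\subseteq V(G)$ and a partition of $E(G)$ into trails that have both ends in $S$ and no internal vertex in $S$. Replace each trail by a single edge with the same label and the same first and last half-edges. We call the resulting graph on $S$ a \emph{reduction} of $G$. It arises by splitting off the vertices outside $S$ along the trails. Thus a labeled tour graph is a full immersion of a labeled tour graph $G$ exactly when it is a shifting of a reduction of $G$. Shifting $G$ only shifts its reductions.

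Besides the max-flow min-cut theorem, we cite three results. None of them concerns full immersions.

\begin{theorem}[\cite{RS86,RST94}]\label{thm:grid}
Given a planar graph $Q$ of maximum degree three, one can compute an integer $w$ such that every graph of treewidth at least $w$ contains a subdivision of $Q$.
\end{theorem}

\begin{theorem}[\cite{CDKS16}]\label{thm:cdks}
For each $g>1$, every $4$-edge-connected graph of sufficiently large treewidth immerses the $g\times g$ grid. That is, the vertices of the grid can be mapped to distinct vertices, and its edges to edge-disjoint paths joining the images of their ends.
\end{theorem}

\begin{theorem}[\cite{Bod96,Cou90}]\label{thm:mso}
There is an algorithm that takes an integer $w$, a sentence $\varphi$ of counting monadic second-order logic with edge quantification, and a graph $G$ with marked vertices and edges. It either reports that $G$ has treewidth at least $w$ or decides whether $G$ satisfies $\varphi$. Its running time is linear in the size of $G$, with a factor computable from $w$ and $\varphi$.
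\end{theorem}

\begin{lemma}\label{lem:tw}
If $G$ has treewidth less than $w$, then we can decide in time $\Oh_{F,w}(|V(G)|)$ whether a labeled graph $F$ is isomorphic to a reduction of $G$, even if the images of some vertices are prescribed.
\end{lemma}
\begin{proof}
Ask for distinct vertices $x_u$, for $u\in V(F)$, with $\deg(x_u)=\deg(u)$ and with the prescribed values. Ask also for a partition of $E(G)$ into non-empty connected sets $T_e$, for $e\in E(F)$. If $e=uu'$, then $T_e$ must be incident with $x_u$ and have the label of $e$. Its vertices of odd degree must be exactly $x_u$ and $x_{u'}$ if $u\neq u'$, and there must be none if $u=u'$. Then $T_e$ is a trail from $x_u$ to $x_{u'}$, and the ends of these trails account for all half-edges at the vertices $x_u$. These conditions are expressible in the logic of Theorem~\ref{thm:mso}.
\end{proof}

\subsection*{Routers}

We call the circuits of a router its \emph{members}. A router is \emph{full} if its members cover all edges. In a tour graph, each vertex lies on at most two members. A set $X$ of vertices is \emph{small}, with respect to a router, if it is disjoint from some member. Every member that meets a small set $X$ must also leave it, so
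\begin{equation}\label{eq:small}
\text{a small set $X$ meets at most $|\delta(X)|/2$ members.}
\end{equation}

\begin{lemma}[Absorption]\label{lem:absorb}
Let $\R$ be a full router, and let $T_1,\ldots,T_j$ be edge-disjoint trails whose union has all degrees even. By inserting circuits into these trails, we can make them partition the edges of those members that share an edge with some $T_i$.
\end{lemma}
\begin{proof}
Delete the edges of the trails from the union of those members. All degrees remain even. Since members are connected, each remaining component meets some $T_i$, and we insert it there.
\end{proof}

\begin{lemma}\label{lem:router}
Given $N\ge 2$, one can compute a planar cubic graph $Q$ with the following property. From a subdivision of $Q$ in an $n$-vertex tour graph $G$, we can find in time $\Oh_N(n)$ a full router with $N$ members, each containing a vertex of the subdivision.
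\end{lemma}
\begin{proof}
Let $Q$ be a $3$-edge-connected planar cubic graph, and let $M$ be a perfect matching of new edges on $V(Q)$. All cuts of $Q+M$ are even, so $Q+M$ is $4$-edge-connected. Such graphs $Q$ have unbounded treewidth. Hence, by Theorem~\ref{thm:cdks}, there is one such that $Q+M$ immerses the $2N\times 2N$ grid for every $M$. This is a finite condition, so we can find $Q$ by exhaustive search.

After deleting the edges of a subdivision of $Q$ from $G$, the vertices of odd degree are exactly the branch vertices. Pair them up by edge-disjoint paths. Thus $G$ immerses some $Q+M$, and hence the grid. The boundaries of the squares $[i,N+i]^2$, for $1\le i\le N$, are edge-disjoint cycles of the grid that pairwise meet. Their images form a router in $G$. As $G$ is connected, each component formed by the unused edges can be inserted into a member.
\end{proof}

\section{Linking two routers}

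The next lemma holds in any graph. We apply it once in a double cover and once in a tour graph with a set of vertices contracted.

\begin{lemma}[Linking]\label{lem:link}
Let $\mathcal A$ and $\mathcal B$ be vertex-disjoint routers, each with at least $2m$ members. Suppose that every cut with a member of $\mathcal A$ on one side and a member of $\mathcal B$ on the other has at least $m$ edges. Then we can discard at most $m$ members of each router and find $m$ edge-disjoint trails such that
\begin{enumerate}
\item no trail uses an edge of a remaining member, and
\item the $i$th trail begins on $A_i$ and ends on $B_i$, where $A_1,\ldots,A_m\in\mathcal A$ and $B_1,\ldots,B_m\in\mathcal B$ are distinct remaining members.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we have $j<m$ such trails and have discarded at most $j$ members of each router. Delete the edges of all remaining members. Consider a cut with all remaining members of $\mathcal A$ on one side and all those of $\mathcal B$ on the other. It contained no deleted edge, so it still has at least $m$ edges. Hence the flow formed by our trails has an augmenting path. We obtain $j+1$ edge-disjoint trails whose ends, counted with multiplicity, are the old ends together with one new end on a remaining member of each router. The old ends keep the members assigned to them.

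Let the new end on $\mathcal B$ be $y\in V(B)$. If $B$ is unassigned, then assign it to $y$. Otherwise $B$ is assigned to an old end $y'$. Choose two unassigned remaining members of $\mathcal B$, which is possible as $2j+2\le 2m$, and let them meet $B$ at $u$ and $u'$. Every cut of $B$ has at least two edges. So $B$ contains two edge-disjoint paths, possibly trivial, from $y,y'$ to $u,u'$ in some order. Discard $B$, extend the two trails along these paths, and assign the two chosen members to their ends. Treat the new end on $\mathcal A$ in the same way.
\end{proof}

\section{Enriching a router}

In this section a graph $G$ comes with a \emph{signature} $\sigma\colon E(G)\to\F_2$. A trail or subgraph is \emph{odd} or \emph{even} according to the sum of $\sigma$ over its edges, and it is \emph{balanced} if it contains no odd circuit. A connected graph is balanced exactly when it has a \emph{potential}, that is, a function $\pi$ to $\F_2$ with $\sigma(uv)=\pi(u)+\pi(v)$ for each edge $uv$. A potential is determined by its value at one vertex.

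The \emph{double cover} $\widetilde G$ has vertex set $V(G)\times\F_2$. Each half-edge $h$ at $v$ has a lift $(h,i)$ at $(v,i)$, and each edge $e=\{h,h'\}$ has the two lifts $\{(h,i),(h',i+\sigma(e))\}$. Shifting $\sigma$ merely renames the vertices of $\widetilde G$. The preimage of a connected subgraph $B$ is connected if $B$ is unbalanced, and consists of two disjoint copies of $B$ otherwise. For balanced $B$, let $\kappa_\sigma(B)$ be the least size of a cut of $\widetilde G$ with these copies on opposite sides. For unbalanced $B$, let $\kappa_\sigma(B)=\infty$.

Call a tour graph \emph{tidy} if every $2$-edge cut has a side consisting of a single vertex. This section is devoted to the following proposition.

\begin{proposition}\label{prop:enrich}
Let $\R$ be a full router in a tidy tour graph with a signature $\sigma$. Suppose that $\kappa_\sigma(B)\ge 8p$ for at least $100p$ members $B$. Then there is a full router that contains all but at most $100p$ members of $\R$ and has at least $p$ unbalanced members. If all loops are even, then we can require these $p$ members to be odd.
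\end{proposition}

\subsection*{Finding unbalanced members}

Edge-disjoint trails in the double cover need not project to edge-disjoint trails. When all degrees are even, we can repair this and keep half as many.

\begin{lemma}\label{lem:round}
Let $W$ be a graph with a signature and with all degrees even. Let $x_1,\ldots,x_{2p},y_1,\ldots,y_{2p}$ be distinct vertices, and suppose that $\widetilde W$ has edge-disjoint trails from $(x_i,0)$ to $(y_i,1)$ for $1\le i\le 2p$. Then $W$ has $p$ edge-disjoint odd trails whose $2p$ ends are distinct vertices among the $x_i$ and $y_i$.
\end{lemma}
\begin{proof}
Orient the given trails forwards. The other edges of $\widetilde W$ decompose into circuits and $2p$ trails that pair up the $4p$ ends. Orient each of these consistently, directing any trail between some $(x_i,0)$ and some $(y_j,1)$ away from $(x_i,0)$. Let $d$ denote out-degree minus in-degree. Then $d(x_i,0)\in\{0,2\}$, $d(y_i,1)\in\{0,-2\}$, and $d$ is zero elsewhere. Each of the $2p$ new trails has an end where $d\neq0$. So $d(v,0)-d(v,1)$ equals $2$ for at least $2p$ vertices $v$, all among the $x_i$ and $y_i$, and equals $0$ for all other $v$.

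Say that a half-edge $h$ of $W$ has \emph{type $i$} if $(h,i)$ is a tail and $(h,i+1)$ is a head. Some half-edges have no type. If $e=\{h,h'\}$ and $h$ has type $i$, then $h'$ has type $i+\sigma(e)+1$. At each vertex $v$, the half-edges of type $0$ outnumber those of type $1$ by $\frac12(d(v,0)-d(v,1))$. Pair each half-edge of type $1$ with one of type $0$ at the same vertex. This leaves one half-edge of type $0$ unpaired at each of at least $2p$ vertices.

Following the pairs from the unpaired half-edges gives at least $p$ edge-disjoint trails with distinct ends. Along such a trail $T$, the first half-edge of each edge has type equal to the parity of the part of $T$ before that edge. So the last half-edge of $T$ has type $\sigma(T)+1$. This type is $0$, and so $T$ is odd.
\end{proof}

\begin{lemma}\label{lem:unbalanced}
Let $\R$ be a full router in a tour graph $G$ with a signature $\sigma$. Suppose that $\kappa_\sigma(B)\ge 2p$ for at least $16p$ members $B$. Then there is a full router that contains all but at most $16p$ members of $\R$ and has at least $p$ unbalanced members.
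\end{lemma}
\begin{proof}
Take a maximal collection of disjoint triples of members such that each triple has an unbalanced union. If there are at least $p$ triples, then merge each of $p$ triples into one member, and we are done. Otherwise let $\U$ be the set of members in no triple. Fix $B_0\in\U$ and a potential on $B_0$. It extends uniquely to $B_0\cup B$ for each $B\in\U$. Any two extensions agree, because $B_0\cup B\cup B'$ is balanced. So after shifting, $\sigma$ is zero on all members of $\U$.

Now $\U\times\{0\}$ and $\U\times\{1\}$ are vertex-disjoint routers in $\widetilde G$. Suppose that a cut with fewer than $2p$ edges separates a member of the first from a member of the second. At least $13p$ members $B\in\U$ have $\kappa_\sigma(B)\ge2p$, and for one of them neither copy has an edge in the cut. Since the members of a router meet, the two copies of this $B$ lie on opposite sides, a contradiction. So Lemma~\ref{lem:link} applies with $m=2p$ and gives trails from $A_i\times\{0\}$ to $B_i\times\{1\}$.

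Let $\mathcal S\subseteq\U$ consist of the $A_i$, the $B_i$, and the members with a discarded copy. Thus $|\mathcal S|\le8p$. Choose $4p$ distinct members $A_i',B_i'\in\U\setminus\mathcal S$, and vertices $x_i\in A_i\cap A_i'$ and $y_i\in B_i\cap B_i'$. These $4p$ vertices are distinct, since no vertex lies on three members. Extend the $i$th trail within $A_i\times\{0\}$ and $B_i\times\{1\}$ so that it runs from $(x_i,0)$ to $(y_i,1)$. Apply Lemma~\ref{lem:round} to the graph obtained from $G$ by deleting the edges of the members of $\U\setminus\mathcal S$. We obtain $p$ edge-disjoint odd trails that use no edge of these members.

Each such trail has its ends on its own two members $C,C'$ among the $A_i'$ and $B_i'$. Give it a third member $D\in\U\setminus\mathcal S$ of its own. A circuit contains a trail between any two of its vertices through any third. So we can close up the odd trail by going within $C$, through a vertex of $D$, to a vertex of $C'$, and then within $C'$. Insert $D$ as well. This gives $p$ edge-disjoint odd circuits, each containing a member of $\R$. They use edges from at most $3p+8p+4p+p=16p$ members. Enlarge them by Lemma~\ref{lem:absorb}. Together with the untouched members, they form the required router.
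\end{proof}

\subsection*{Finding odd members}

Absorption may turn an odd circuit into an even one. The next lemma lets us recover from this.

\begin{lemma}\label{lem:split}
Consider a tidy tour graph with a signature in which all loops are even. Let $B$ be an even, unbalanced member of a full router with at least three members. Then $B$ can be partitioned into two odd circuits, each of which meets another member.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices that $B$ shares with other members. Then $|X|\ge2$, and every other vertex of $B$ has all its edges in $B$. Delete the edges of an odd cycle from $B$. Some remaining component is odd, and the rest of $B$ is connected. So $B$ has a partition into two odd circuits $O$ and $O'$.

Any such partition admits an \emph{exchange}. Suppose that $O$ is cut into trails $L_1,L_2$ at two distinct vertices of $O\cap O'$. Cutting $O'$ at the same vertices gives two trails of different parities. So we can name them $L_1',L_2'$ in such a way that $L_1\cup L_1'$ and $L_2\cup L_2'$ are both odd circuits.

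We may assume that $O'$ avoids $X$. Cut $O$ into two trails $I$ and $J$ with common ends $v,w\in V(O')$ so that $I$ avoids $X$. We allow $I$ to be a single vertex, so this is possible. Among all such choices of $O,O',I,J$, take one with $J$ shortest. Note that $J$ contains $X$.

The set $Y=V(I)\cup V(O')$ avoids $X$. If $|\delta(Y)|=2$, then $Y$ is a single vertex by tidiness, and $O'$ is an odd loop. Hence $|\delta(Y)|\ge4$. All edges of $\delta(Y)$ lie in $J$, so $J$ visits some vertex $z\in Y$ internally.

We may assume that $z\in V(O')$. Indeed, otherwise $z$ is an internal vertex of $I$, and $v\ne w$ because $v$ has degree only four. Exchange at $v$ and $w$, and take the circuit containing $I$ as the new $O'$. This is another valid choice with the same $J$.

Since $z$ has degree four, it differs from $v$ and $w$. It cuts $J$ into a trail $J_1$ from $w$ to $z$ and a trail $J_2$ from $z$ to $v$. Both meet $X$, as otherwise we could add one of them to $I$ and shorten $J$. Exchanging at $w$ and $z$ now gives two odd circuits, one containing $J_1$ and the other containing $J_2$.
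\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:enrich}]
Apply Lemma~\ref{lem:unbalanced} with $4p$ in place of $p$. We lose at most $64p$ members and obtain a full router with at least $36p$ members, at least $4p$ of which are unbalanced. This proves the first assertion.

For the second, we may assume that fewer than $p$ members are odd. So there are even, unbalanced members $B_1,\ldots,B_{3p}$. Split each $B_i$ into odd circuits $O_i$ and $O_i'$ by Lemma~\ref{lem:split}. Name them so that $O_i$ meets at least half of the other members, and let $C_i\neq B_i$ be a member that meets $O_i'$. The graph with edges $B_iC_i$ is $3$-colorable, as none of its subgraphs has more edges than vertices. So after renumbering, $\{B_1,\ldots,B_p\}$ is disjoint from $\{C_1,\ldots,C_p\}$.

Greedily choose distinct even members $D_1,\ldots,D_p$ outside these two sets so that $D_i$ meets $O_i$. For each $i\le p$, remove $B_i$, insert $O_i$ into $D_i$, and insert $O_i'$ into $C_i$. The result is a full router in which each enlarged $D_i$ is odd, and we have lost at most $3p$ further members.
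\end{proof}

\section{Irrelevant vertex}

A \emph{bead} of a tour graph is a vertex with a loop. In a full router with at least three members, a bead lies on only one member, since a loop on its own would meet just one other member.

A \emph{decorated graph} is a tidy labeled tour graph whose loops have label zero, together with a set of vertices called \emph{roots}, an ordering of the two non-loop half-edges at each bead, and one of $q$ \emph{colors} on each bead that is not a root. Reductions inherit these data, and by their beads we mean the beads of the decorated graph. An isomorphism between two reductions is \emph{faithful} if
\begin{enumerate}
\item it preserves labels up to shifting,
\item it fixes each root and the half-edges at it, and
\item it maps the other beads to beads of the same color, respecting the orderings, and maps non-beads to non-beads.
\end{enumerate}

\begin{proposition}\label{prop:irrelevant}
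Given $k$, $\ell$, and $q$, one can compute an integer $N\ge3$ with the following property. Let $G$ be an $n$-vertex decorated graph with at most $\ell+1$ roots, and let $\R$ be a full router in $G$ with $N$ members. Then in time $\Oh_{k,\ell,q}(n^2)$ we can find a vertex $v$, neither a root nor a bead, such that for every tour graph $G'$ obtained by splitting off $v$, each reduction of $G$ with at most $\ell$ vertices is faithfully isomorphic to a reduction of $G'$.
\end{proposition}
\begin{proof}
We consider at most $r=2^k+q$ signatures, which we call \emph{tests}. For each non-zero linear map $\chi\colon\F_2^k\to\F_2$ there is the test $\chi\circ\lambda$. For each color there is the test that equals $1$ exactly on the loops at beads of that color. The \emph{cost} of a test $\sigma$ is the minimum of $\kappa_\sigma(B)$ over $B\in\R$. Define
\[
\mu(s)=8(rs+4\ell+4),\qquad p(s)=3\mu(s)+8\ell+2k\ell+5,
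\]
and put $s_0=1$, $s_{j+1}=101^r\,p(s_j)$, and $N=s_{r+1}$. Some interval $[s_j,s_{j+1})$ with $0\le j\le r$ contains the cost of no test. Write $s=s_j$, $\mu=\mu(s)$, and $p=p(s)$. Then each test is either \emph{poor}, with cost less than $s$, or \emph{rich}, with cost at least $101^rp$. Also $N\ge101^rp$.

\medskip\noindent\emph{Finding the vertex.}
For each poor test $\sigma$, take a member $B$ and a cut with fewer than $s$ edges that separates its two copies in the double cover. Let $F_\sigma$ be the set of edges of $G$ with a lift in this cut. Then $F_\sigma$ contains no edge of $B$. The component of $G-F_\sigma$ containing $B$ has a disconnected preimage, so it is balanced.

Let $F$ consist of all the sets $F_\sigma$ and all edges incident with roots, so that $8|F|\le\mu$. Some member contains no end of an edge of $F$. Let $M$ be the component of $G-F$ containing this member. Since the member meets each $B$ above, $M$ is balanced for every poor test. Let $Z_0$ consist of the vertices outside $M$ and the ends of the edges of $F$. Then $Z_0$ is small and contains the roots. Each edge of $\delta(Z_0)$ is incident with an end of an edge of $F$, so $|\delta(Z_0)|\le\mu$.

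Among the small sets $Z\supseteq Z_0$, choose one with $m=|\delta(Z)|$ minimum and, subject to that, with $|Z|$ maximum. Then $m\le\mu$, and $G-Z$ is balanced for every poor test. By~\eqref{eq:small}, there are two members disjoint from $Z$. Let $v$ be a common vertex of them. It is neither a root nor a bead.

The algorithm is now complete. It consists of one minimum cut computation for each pair of a test and a member, and one more for each member disjoint from $Z_0$, in which we take the largest side containing $Z_0$. It remains to prove that $v$ has the required property, so fix $G'$.

\begin{claim}\label{clm:cut}
Suppose that $Z\subseteq X\subseteq V(G')$ and that some member of $\R$ is disjoint from $X\cup\{v\}$. Then $|\delta_{G'}(X)|\ge m$.
\end{claim}
\begin{proof}
Let $b$ be the number of edges of $\delta_G(X)$ not incident with $v$. By the choice of $Z$,
\[
2b+4=|\delta_G(X)|+|\delta_G(X\cup\{v\})|\ge m+(m+1).
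\]
So $|\delta_{G'}(X)|\ge b\ge m-1$, and both $|\delta_{G'}(X)|$ and $m$ are even.
\end{proof}

In particular, $\delta_{G'}(Z)$ has $m$ edges, with the same half-edges at $Z$ as $\delta_G(Z)$. Shift so that a spanning forest of $G-Z$ has all labels zero, and let $\Lambda$ be the span of the labels of the edges of $G-Z$.

\begin{claim}\label{clm:rich}
There is a full router $\R'$ in $G'$ with at least $p-4$ members of each of the following kinds:
\begin{enumerate}
\item members of $\R$ that avoid $v$;
\item for each color of a bead outside $Z$, members containing a bead of that color;
\item for each linear map $\chi\colon\F_2^k\to\F_2$ not vanishing on $\Lambda$, members $B$ with $\chi(\lambda(B))=1$.
\end{enumerate}
\end{claim}
\begin{proof}
The colors in (2) and the maps in (3) give tests for which $G-Z$ is unbalanced, so these tests are rich. List them as $\sigma_1,\ldots,\sigma_t$, and put $p_i=101^{t-i}p$. Starting from $\R$, apply Proposition~\ref{prop:enrich} to each $\sigma_i$ in turn with parameter $p_i$. We ask for unbalanced members in case (2) and odd members in case (3).

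Before step $i$, at least $101p_i$ members of $\R$ survive, and each has $\kappa_{\sigma_i}\ge 8p_i$. So the proposition applies. The later steps destroy at most $100\sum_{j>i}p_j=p_i-p$ of the members created in step $i$. We end with a full router in $G$ that has at least $p$ members of each kind, counting all members of $\R$ in (1).

After splitting off $v$, the edges of the one or two members through $v$ form at most two vertex-disjoint circuits. As $G'$ is connected, each of these can be inserted into another member. This changes at most four members.
\end{proof}

\medskip\noindent\emph{Rerouting the trails.}
Let $K$ be a reduction of $G$ with vertex set $S$, where $|S|\le\ell$. Call the vertices of $S\setminus Z$ \emph{sites}. Cut the trails of $K$ at every visit to $Z$. Apart from the edges inside $Z$ and the loops at sites, this leaves trails that we call \emph{segments}. Their first and last half-edges, the \emph{terminals}, are the $m$ half-edges of $\delta(Z)$ at $Z$ and the non-loop half-edges at sites. So there are at most $m+4\ell$ terminals.

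We will move the sites and replace the segments by trails in $G'$. In doing so we \emph{spend} members of $\R'$, and we call a member \emph{fresh} until it is spent. We start by spending the members that meet $Z$. There are at most $m/2$ of these by~\eqref{eq:small}, since $Z$ avoids a member of kind (1). In total we will spend at most
\[
\underbrace{m/2+m}_{\text{meeting $Z$ or discarded}}+\underbrace{2\ell}_{\text{sites}}+\underbrace{\tfrac32(m+4\ell)}_{\text{ports and segments}}+\underbrace{2k\ell}_{\text{labels}}<p-4
\]
members, so there is always a fresh member of each kind in Claim~\ref{clm:rich}.

We first give each terminal a \emph{lead} and a \emph{port}. The lead is a trail starting with that half-edge, and the port is a member on which the lead ends. The ports will be distinct and avoid $Z$, and the leads will be edge-disjoint from each other and from all ports and fresh members.

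For the terminals at $Z$, identify $Z$ to one vertex and give it $2m$ new loops. These loops form a router $\mathcal A$. Let $\mathcal B$ consist of the fresh members. Suppose that $X\supseteq Z$ avoids a member of $\mathcal B$ and that $|\delta_{G'}(X)|<m$. Then $X$ avoids a member of kind (1) by~\eqref{eq:small}, contrary to Claim~\ref{clm:cut}. So Lemma~\ref{lem:link} gives $m$ edge-disjoint trails from $Z$ to distinct members. Each uses exactly one edge of $\delta_{G'}(Z)$, and after deleting any loops at $Z$ they are the required leads. Spend their ports and the discarded members.

Next consider each site $u$ in turn. If $u$ is a bead, then spend a fresh member containing a bead $u'$ of the same color. Otherwise spend two fresh members, and let $u'$ be a common vertex of them; it is not a bead. Match the half-edges at $u$ with those at $u'$, respecting the ordering for beads, and regard the terminals at $u$ as moved to $u'$. Each member just spent, without the loop at $u'$ if there is one, is a closed trail that begins and ends with terminals at $u'$ and does not otherwise visit $u'$. For each such closed trail, spend two more fresh members as ports. The trail meets them in two different vertices. Its part before the earlier one and its reversed part after the later one are the leads.

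Now replace each segment as follows. Let $C$ and $C'$ be the ports of its two terminals, and spend a fresh member $D$. Join the two leads by going within $C$, through a vertex of $D$, to a vertex of $C'$, and then within $C'$. Then insert $D$. Keep the edges inside $Z$ as they were, and replace the loop at each bead site $u$ by the loop at $u'$. We obtain edge-disjoint trails in $G'$, one for each edge of $K$. They end at the vertices of $S\cap Z$ and the vertices $u'$, pass through none of these, and use every edge incident with $Z$ or with some $u'$. Enlarge them by Lemma~\ref{lem:absorb}, which involves only spent members. The unused edges now form a set of whole members, all disjoint from $Z$ and from the vertices $u'$.

\medskip\noindent\emph{Correcting the labels.}
A trail of $K$ with no segment either lies inside $Z$ or is a loop of label zero. Absorption has added nothing to its replacement, which therefore has the right label. Consider any other trail of $K$. Read in $G$, its replacement uses the same edges incident with $Z$, and all other edges lie in $G-Z$. So the two labels differ by an element of $\Lambda$.

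The labels of the fresh members lie in $\Lambda$, and by Claim~\ref{clm:rich}(3) they span it. So this difference is the sum of the labels of at most $k$ fresh members. Spend these and insert them into the replacement trail, which contains a whole member $D$ and so meets them. Do this for each such trail; there are at most $2\ell$.

Every trail now has the right label. The sum of all labels is the same in $K$, $G$, and $G'$, so the labels of the unused members sum to zero. Insert all of these members into one trail that contains some $D$. The trails now partition $E(G')$ and define a reduction faithfully isomorphic to $K$.
\end{proof}

\section{Dealing with 2-edge cuts}

Let $G$ be a labeled tour graph with a full router $\R$ that has at least three members. A \emph{piece} is a maximal small set $P$ with $|\delta(P)|=2$. By~\eqref{eq:small}, a piece meets only one member, so the union of two pieces is small. If pieces $P$ and $P'$ intersect, then
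\[
|\delta(P\cup P')|\le|\delta(P)|+|\delta(P')|-|\delta(P\cap P')|\le2,
\]
and so $P=P'$. Thus the pieces are disjoint. At most one member crosses any $2$-edge cut, so each such cut has a side contained in a piece.

For each piece $P$, order the two edges of $\delta(P)$, and let $\lambda_P$ be the label of $G[P]$. Form $G^\circ$ by replacing each piece $P$ with a bead whose loop has label zero, and adding $\lambda_P$ to the label of the second edge of $\delta(P)$. Then $G^\circ$ is tidy, its beads are exactly the replaced pieces, and $\R$ gives a full router in it with the same number of members.

Let $\langle P\rangle$ be $G[P]$ together with two pendant edges in place of $\delta(P)$. They lead to leaves named $1$ and $2$ and have labels $0$ and $\lambda_P$, so $\langle P\rangle$ has total label zero. To \emph{substitute} a graph with two such leaves for a bead, we delete the bead and its loop, and merge its first and second edges with the pendant edges at $1$ and $2$, adding labels. Substituting every $\langle P\rangle$ in $G^\circ$ recovers $G$. The \emph{$\ell$-folio} of $P$ is the set of reductions of $\langle P\rangle$ with at most $\ell$ vertices of degree four, up to isomorphisms that fix the leaves. The number of possible $\ell$-folios has a computable bound $q=q(k,\ell)$.

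\begin{lemma}\label{lem:lift}
Decorate $G^\circ$ with at most $\ell+1$ roots, and color each other bead by the $\ell$-folio of its piece. Let $v$ be as in Proposition~\ref{prop:irrelevant} for $G^\circ$, and let $G'$ be a tour graph obtained from $G$ by splitting off $v$. Then each reduction of $G$ with at most $\ell$ vertices is isomorphic to a shifting of a reduction of $G'$. The isomorphism fixes each vertex that is a root or lies in the piece of a root.
\end{lemma}
\begin{proof}
If a reduction of $G$ has no vertex in a piece $P$, then one of its trails passes through all edges of $P$. This corresponds to a trail of the same label that passes through the bead and its loop. Hence the reductions of $G$ are exactly the graphs obtained from a reduction $K$ of $G^\circ$ by substituting, for each bead of $K$, a reduction of the corresponding $\langle P\rangle$ with at least one vertex of degree four. As $v$ lies in no piece, the same holds after splitting off $v$ in both $G$ and $G^\circ$.

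If the given reduction of $G$ has at most $\ell$ vertices, then so does $K$. Proposition~\ref{prop:irrelevant} gives a faithfully isomorphic reduction $K'$ after splitting off $v$. Corresponding beads of $K$ and $K'$ are equal or have the same $\ell$-folio, so we can substitute the same graphs in $K'$ as in $K$. A shift at a bead becomes a shift at all the vertices substituted for it.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=|V(H)|$ and $q=q(k,\ell)$. Compute $N$ from Proposition~\ref{prop:irrelevant}, then $Q$ from Lemma~\ref{lem:router}, and then $w$ from Theorem~\ref{thm:grid}. By Theorems~\ref{thm:grid} and~\ref{thm:mso}, we can test in linear time whether a subgraph of $G$ contains a subdivision of $Q$. Call $U\subseteq V(G)$ \emph{wide} if $G[U]$ contains one. While $V(G)$ is wide, do the following.
\begin{enumerate}
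\item List the $\Oh(n^2)$ sets $U$ with $|\delta(U)|\le2$, and choose a smallest wide one.
\item Find a subdivision of $Q$ in $G[U]$ by deleting edges for as long as one survives. Use Lemma~\ref{lem:router} to find a full router of $G$ with $N$ members, all meeting $U$. Find its pieces from the list in step~1, and construct $G^\circ$.
\item If $U\ne V(G)$, then $V(G)\setminus U$ is small and so lies in one piece. Make the bead of that piece a root. Also make a root of each vertex of $G^\circ$ that is a prescribed vertex or whose piece contains one.
\item Each piece $P$ whose bead is not a root is a proper subset of $U$. So $P$ is not wide, and $\langle P\rangle$ has treewidth at most $w$. Compute its $\ell$-folio by Lemma~\ref{lem:tw}.
\item Find the vertex $v$ of Proposition~\ref{prop:irrelevant}, and split it off in $G$ along an Eulerian circuit, so that the result $G'$ is a tour graph. Replace $G$ by $G'$.
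\end{enumerate}
Every reduction of $G'$ is a reduction of $G$, so by Lemma~\ref{lem:lift} the answer does not change. Each round takes time $\Oh_{|H|}(n^3)$ and removes a vertex. When $V(G)$ is no longer wide, $G$ has treewidth less than $w$, and we apply Lemma~\ref{lem:tw} to each shifting of $H$. The total time is $\Oh_{|H|}(n^4)$, and every constant used is computable from $k$ and $\ell$.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:lift} allows any splitting of $v$. So in a labeled tour graph of treewidth at least $w$, some vertex can be split off in any permitted way without changing the set of $\ell$-vertex full immersions, up to isomorphism. This recovers the irrelevant vertex theorem for labeled tour graphs from~\cite{BGMMW26}. The reduction given there from apex-vertex-minor testing in $k$-apex circle graphs takes cubic time and makes a bounded number of full immersion tests. With Theorem~\ref{thm:main}, it therefore runs in time $\Oh_H(n^4)$.

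We have not reproved the exact min-max theorem of~\cite{BGMMW26}, which has other intended applications. Proposition~\ref{prop:enrich} loses constant factors, and this is harmless for full immersion testing.

\end{document}
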